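\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{New $\QQ$-Fano 3-folds of index 6 and 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $\QQ$-Fano 3-folds of index 7 with baskets $(2,3,13)$ and $(3,8,9)$, and one of index 6 with basket $(7,11)$. All three have codimension 5. This answers existence questions left open in Prokhorov's work on Fano 3-folds of large index. The same method realises six more Hilbert series of index 3 and 4, in codimension up to 7.
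\end{abstract}

\section*{Introduction}

\paragraph{$\QQ$-Fano 3-folds.}
We work over $\CC$. By a \emph{$\QQ$-Fano 3-fold} we mean a projective 3-fold $X$ of Picard rank 1, with $\QQ$-factorial terminal singularities and with $-K_X$ ample. Its \emph{index} is the largest integer $q$ such that $-K_X=qA$ in $\Cl(X)$. Minimal generators of the ring $R(X,A)=\bigoplus_{k\geq0}H^0(X,kA)$ embed $X$ in a weighted projective space, and the \emph{codimension} of $X$ refers to this embedding. The Hilbert series of the ring is determined by $q$, the degree $A^3$ and the basket of singularities, which we often abbreviate to its list of indices. The numerically possible series are listed in the Graded Ring Database. The basic problem is to decide which of them come from a 3-fold.

\paragraph{Large index.}
Suzuki \cite{Su} proved that $q\leq19$. Brown \& Suzuki \cite{BS} listed the candidates with $q\geq3$, with models in codimension at most 3 and proposals in codimension 4. Using Sarkisov links, Prokhorov excluded many candidates of large index and showed that many others are weighted projective spaces or hypersurfaces (see for example \cite{P1,P2}). For $q=6$ and $7$ several cases were left undecided \cite{P2,P3}.

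There are few constructions beyond codimension 3. Prokhorov \& Reid \cite{PR} extract a singular curve from a simple Fano 3-fold and then contract a surface which contains the curve. Ducat \cite{Du} extended their method to obtain new families of index 2 and 3 in codimension 4. His examples in codimension 5 and 6 have Picard rank greater than 1. Coughlan \& Ducat \cite{CD} found many families in codimension 4 and 5 inside rank 2 cluster varieties, including one of index 6 with basket $(5,11)$.

\paragraph{The main result.}

\begin{thm}\label{main}
Each row of Table \ref{table} is realised by a rational $\QQ$-Fano 3-fold $X$ with $\Cl(X)=\ZZ A$ and $-K_X=qA$, whose only singularities are the cyclic quotient points listed. The ring $R(X,A)$ is minimally generated in the listed weights.
\end{thm}

\begin{table}[ht]
\caption{The 3-folds of Theorem \ref{main}.}\label{table}
\centering\small
\renewcommand{\arraystretch}{1.5}
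\begin{tabular}{c|clccl}
Case & $q$ & Weights & codim & $A^3$ & Singularities\\ \hline
A.1 & 7 & $1,6,7,8,9,10,11,12,13$ & 5 & $\frac1{78}$ & $\frac12(1,1,1),\ \frac13(1,1,2),\ \frac1{13}(1,7,12)$\\
A.2 & 4 & $1,2^2,3,4,5,7,9,11$ & 5 & $\frac2{11}$ & $\frac1{11}(2,4,9)$\\
A.3 & 4 & $2^2,3,4,5,7,9,11,13,15,17$ & 7 & $\frac1{17}$ & $\frac1{17}(2,4,15)$\\
A.4 & 3 & $1,2^2,3^2,4,5,6,7$ & 5 & $\frac27$ & $4\times\frac12(1,1,1),\ \frac17(1,3,6)$\\
A.5 & 3 & $1,2,3,\dots,11$ & 7 & $\frac3{22}$ & $3\times\frac12(1,1,1),\ \frac1{11}(1,3,10)$\\ \hline
B.1 & 6 & $2,3,4,5,6,7^2,9,11$ & 5 & $\frac2{77}$ & $\frac17(3,4,6),\ \frac1{11}(2,6,9)$\\
B.2 & 4 & $1,2^2,3^2,4,5,7,9$ & 5 & $\frac29$ & $\frac13(1,1,2),\ \frac19(2,4,7)$\\
B.3 & 4 & $1,3,4^2,5,6,7^2,8,9$ & 6 & $\frac5{63}$ & $\frac17(3,4,4),\ \frac19(1,4,8)$\\ \hline
C & 7 & $3,4,5^2,6,7^2,8,9$ & 5 & $\frac1{72}$ & $\frac13(1,1,2),\ \frac18(3,5,7),\ \frac19(4,5,7)$
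\end{tabular}
\end{table}

The main cases are A.1, B.1 and C. The first two are \#41478 and \#41461 in the database. They appear as rows $8^\circ$ and $2^\circ$ of \cite[Table 1]{P3}, where their existence is marked as unknown. I know of no earlier construction of case C, or of any $\QQ$-Fano 3-fold of index at least 6 and codimension at least 5 with class group $\ZZ$. I claim no priority for the codimension 5 cases of index 3 and 4.

The theorem is an existence result and falls short of a classification. We do not show that the deformation families are unique, and other candidates, such as the basket $(5,17)$ in index 6, are not decided here.

The method is set out in \S1. It degenerates $R(X,A)$ to a cycle of coordinate planes, times $\CC^2$. This cycle is the `vertex' of Gross, Hacking \& Keel \cite{GHK}. Cases A and B are built in \S2 from the equations of Brown \& Reid's apolar varieties \cite{BR}. Case C is sporadic and is treated in \S3. The proofs use only standard commutative algebra.

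\section{The construction}\label{method}

If $R$ is a positively graded ring of dimension $e$ with Hilbert series $P(t)$, we put $\deg R=\lim_{t\to1}(1-t)^eP(t)$. The degree of a reduced curve in weighted projective space means the degree of its homogeneous coordinate ring. Every example is obtained in the following five steps.

\paragraph{Step 1.}
We write down homogeneous rational functions $a,b,\theta_1,\dots,\theta_N$ of four weighted variables, with positive degrees $\alpha,\beta,d_1,\dots,d_N$. They generate a graded domain $R$ of dimension 4. The $\theta_i$ are cyclically ordered, and each has an auxiliary weight $\nu(\theta_i)\geq0$.

For every pair of distinct nonadjacent $\theta_i,\theta_l$ we give a homogeneous relation $\theta_i\theta_l=f_{il}$ with no linear terms. Each monomial of $f_{il}$ must be divisible by $a$ or $b$, or else have smaller $\nu$-weight than $\theta_i\theta_l$. Let $Y'\subset\CC^{N+2}$ be the scheme defined by these relations, and put
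\[ Y=\Spec R\subset Y',\qquad X=\Proj R. \]

\paragraph{Step 2.}
We check that the tangent space of $Y'$ has dimension at most 4 at every nonzero point. It follows that $Y\setminus0$ is smooth and is a connected component of $Y'\setminus0$.

\paragraph{Step 3.}
We check that the locus $a=b=0$ in $Y'$ is the cone over a connected curve $\Gamma$, and that with its reduced structure
\[ \deg\Gamma\geq\delta:=\sum_{i\in\ZZ/N}\frac1{d_id_{i+1}}. \]
The locus $a=b=0$ meets $X$, so $\Gamma\subset X$ by Step 2.

One case of this estimate is immediate. Suppose that the cone over a component of $\Gamma$ is parametrised by Laurent monomials in two variables. Suppose also that its nonzero coordinates are consecutive $\theta_i$, whose exponent vectors turn strictly in one direction within a half plane. We call such a component a \emph{toric arc}. The monomials in adjacent pairs of these $\theta_i$ restrict to distinct Laurent monomials, so the degree of the arc is at least the corresponding part of the sum $\delta$.

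\begin{lem}\label{gor}
After Steps 1--3, the ring $R$ is Gorenstein, with
\[ \omega_R\cong R(-\alpha-\beta)\qquad\text{and}\qquad \deg R=\frac{\delta}{\alpha\beta}. \]
Moreover $Y=Y'$, and the generators $a,b,\theta_i$ are minimal.
\end{lem}

\begin{proof}
Write $R=S/I$ with $S=\CC[a,b,\theta_1,\dots,\theta_N]$. Order monomials first by degree. Within a degree, let the monomial with fewer factors $a,b$ be the larger. Break ties by $\nu$, and then lexicographically. By Step 1 the initial ideal $\operatorname{in}(I)$ contains the ideal $J$ generated by the nonadjacent products $\theta_i\theta_l$.

The ring $S/J$ is a polynomial ring in $a,b$ over the Stanley--Reisner ring of an $N$-gon. It is therefore Gorenstein of dimension 4, with $a$-invariant $-\alpha-\beta$ \cite[Chapter 5]{BH}. Its degree is $\delta/\alpha\beta$.

On the other hand, $a$ is a nonzerodivisor of $R$. Since $\Gamma$ is a curve, $b$ is a nonzerodivisor of $(R/a)_{\rm red}$. Hence $\alpha\beta\deg R\geq\deg\Gamma\geq\delta$.

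Every nonzero ideal of the Cohen--Macaulay ring $S/J$ has 4-dimensional support. So $\operatorname{in}(I)\neq J$ would give $\deg R<\delta/\alpha\beta$, and we conclude that $\operatorname{in}(I)=J$. Thus the relations of Step 1 are a Gr\"obner basis of $I$. The ring $R$ degenerates flatly to $S/J$, so it is Gorenstein with the same Hilbert series. The generators are minimal because the relations have no linear terms.
\end{proof}

\paragraph{Step 4.}
We find a prime element $f\in R$ and a prime element $f'\in R[1/f]$ such that $R[1/ff']$ is a localisation of a polynomial ring. Then $R$ is factorial, by Nagata's criterion. As $R$ is Cohen--Macaulay, to prove that an element is prime it is enough to show that its zero scheme is integral outside a subset of dimension 2. In each case the localisation also shows that $X$ is birational to a weighted projective space.

\paragraph{Step 5.}
We check that $\CC^*$ acts freely on $Y\setminus0$ outside finitely many orbits, and we read off the quotient singularity of $X$ at each of these orbits.

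\paragraph{Conclusion.}
By Steps 2, 4 and 5, $X$ has isolated cyclic quotient singularities, $\Cl(X)$ is freely generated by $A=\mathcal O_X(1)$, and $R=R(X,A)$. By Lemma \ref{gor},
\[ -K_X=(\alpha+\beta)A\qquad\text{and}\qquad A^3=\frac{\delta}{\alpha\beta}. \]
Every singularity in Table \ref{table} has the form $\frac1r(e,-e,e')$ with $e,e'$ prime to $r$, and so is terminal \cite{YPG}. To prove Theorem \ref{main} it is therefore enough to carry out Steps 1--5 in each case.

\section{Fano 3-folds from apolar varieties}

\subsection{The equations}

Cases A and B depend on the following integers.
\begin{center}
\begin{tabular}{c|ccccc|ccc}
 & A.1 & A.2 & A.3 & A.4 & A.5 & B.1 & B.2 & B.3\\ \hline
$(\alpha,\beta)$ & $(1,6)$ & $(2,2)$ & $(2,2)$ & $(1,2)$ & $(1,2)$ & $(2,4)$ & $(2,2)$ & $(1,3)$\\
$(m,n)$ & $(8,5)$ & $(1,5)$ & $(3,7)$ & $(2,5)$ & $(4,7)$ & $(3,4)$ & $(1,4)$ & $(4,5)$\\
$(j,k)$ & $(1,8)$ & $(6,3)$ & $(2,3)$ & $(2,4)$ & $(1,4)$ & $(2,3)$ & $(4,2)$ & $(1,4)$
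\end{tabular}
\end{center}
Put $q=\alpha+\beta$, $r=m+n\alpha$ and $r'=m+\beta$. Take independent variables $a,b,x_0,x_1$ of degrees $\alpha,\beta,m,m+\alpha$, and set
\[ g=x_0^j+a^k,\qquad h=\begin{cases}1&\text{in case A,}\\ a&\text{in case B,}\end{cases}\qquad c=hg. \]
Define $s$, of degree $q$, by the homogeneous equation
\begin{equation}\label{F}
F:=h\,(gx_0^2+b^{n-1})-sx_0x_1+bx_1^2=0.
\end{equation}
Define $x_2,\dots,x_n$, with $\deg x_i=m+i\alpha$, by the recurrence
\begin{equation}\tag{$L_i$}
sx_i=cx_{i-1}+bx_{i+1},\qquad 1\leq i\leq n-1.
\end{equation}
In case B we also define $y$, of degree $r'$, by
\begin{equation}\tag{$L_0$}
sx_0=ay+bx_1.
\end{equation}
The ring $R$ is generated by $a$, $b$ and the cycle
\[ (s,x_0,\dots,x_n)\ \text{ in case A},\qquad (s,y,x_0,\dots,x_n)\ \text{ in case B}. \]

Let $U_0=0$, $U_1=1$ and $U_{l+1}=sU_l-bcU_{l-1}$. For $l\geq1$, $U_l$ is a form of ordinary degree $l-1$ in $b,c,s$, and $U_l\equiv s^{l-1}$ modulo $bc$.

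\begin{lem}
For $0\leq i<l\leq n-1$ we have
\begin{equation}\tag{$M_{i,l}$}
x_ix_{l+1}=x_{i+1}x_l+hc^ib^{n-1-l}U_{l-i}.
\end{equation}
In case B, for $0\leq l\leq n-1$ we also have
\begin{equation}\tag{$N_l$}
yx_{l+1}=gx_0x_l+b^{n-1-l}U_{l+1}.
\end{equation}
\end{lem}

\begin{proof}
Put $\Delta_{i,l}=x_ix_{l+1}-x_{i+1}x_l$, so that $\Delta_{i,i}=0$. Equations \eqref{F} and $(L_1)$ give $\Delta_{0,1}=hb^{n-2}$. The recurrence gives
\[ b\Delta_{i,i+1}=c\Delta_{i-1,i},\qquad b\Delta_{i,l+1}=s\Delta_{i,l}-c\Delta_{i,l-1}, \]
and $(M_{i,l})$ follows by induction. In case B, equation $(L_0)$ says that $x_{-1}=y/g$ extends the recurrence. So $(M_{-1,l})$ holds too, and multiplying it by $g$ gives $(N_l)$.
\end{proof}

When $c$ and $h$ are independent variables, the equations $(L_i)$ for $i\geq1$ and $(M_{i,l})$ are those of the apolar variety $V(n)$ of \cite{BR}.

The equations $(L)$, $(M)$ and, in case B, $(N)$ supply one relation for each nonadjacent pair in the cycle. They have no linear terms because $n\geq4$. They satisfy the condition of Step 1 for $\nu(x_i)=i^2$ and $\nu(s)=\nu(y)=0$.

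\subsection{Smoothness of the cone}

\begin{lem}\label{smooth}
The tangent space of $Y'$ has dimension at most 4 at every nonzero point.
\end{lem}

\begin{proof}
If $b\neq0$ then $(L)$ eliminates $x_2,\dots,x_n$, and if $x_0\neq0$ then the $(M_{0,l})$ do so. In case B, $(L_0)$ eliminates $y$ if $a\neq0$. The equation $F=0$ follows from $(L_1)$ and $(M_{0,1})$. There are four cases.

\smallskip
(i) \emph{$h\neq0$, and $b\neq0$ or $x_0\neq0$.} Here $Y'$ embeds in the hypersurface $F=0$, with coordinates $a,b,s,x_0,x_1$. Suppose that this hypersurface is singular at our point. Then $x_0x_1=-\partial_sF=0$. If $x_1\neq0$ then $x_0=0$ and $\partial_{x_1}F=2bx_1\neq0$. So $x_1=0$, and $\partial_bF=0$ gives $b=0$. Hence $x_0\neq0$, and $F=0$ gives $g=0$. But then $\partial_{x_0}F=jhx_0^{j+1}\neq0$, a contradiction.

\smallskip
(ii) \emph{Case B with $a=0$, and $b\neq0$ or $x_0\neq0$.} If $x_0=0$ then $(L_0)$ gives $x_1=0$ and $(N_0)$ gives $b=0$. So $x_0\neq0$. Wherever $x_0\neq0$, $(L_0)$ eliminates $s$, and $Y'$ embeds in the hypersurface
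\begin{equation}\label{chartB}
yx_1=gx_0^2+b^{n-1}.
\end{equation}
At a singular point of this we would have $x_1=y=b=0$, so $g=0$. The $x_0$-derivative $jx_0^{j+1}$ is then nonzero, so there is no such point.

\smallskip
(iii) \emph{$b=x_0=0$ and $a\neq0$.} Now $hc\neq0$. The $(M_{i,i+1})$ give $x_1=\dots=x_{n-2}=0$ and $x_{n-1}^2=-hc^{n-2}\neq0$. Then $(L_{n-1})$ gives $s=0$. For $1\leq i\leq n-1$ the differential of $(L_i)$ expresses $dx_{i-1}$ in terms of $db$ and $ds$. That of $(M_{n-2,n-1})$ determines $dx_{n-1}$. So the cotangent space is spanned by $da,db,ds,dx_n$.

\smallskip
(iv) \emph{$a=b=x_0=0$.} Now $c=0$, and the $(M_{i,i+1})$ give $x_1=\dots=x_{n-1}=0$. In case A, $(M_{0,n-1})$ gives $s=0$, so we are on the $x_n$-axis. In case B, the remaining equation is $yx_n=s^{n-1}$.

Suppose that $x_n\neq0$. The $(M_{i,n-1})$ show that $dx_0,\dots,dx_{n-2}$ are multiples of $da$. Then $(L_{n-1})$ determines $db$, and in case B $(N_{n-1})$ determines $dy$. So the cotangent space is spanned by $da,ds,dx_{n-1},dx_n$.

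If $x_n=0$ then we are on the $y$-axis in case B. There $(L_0)$ and the $(N_l)$ give $da=dx_1=\dots=dx_n=0$, which leaves $db,ds,dx_0,dy$.
\end{proof}

The hypersurfaces in (i) and (ii) are irreducible, so they coincide with $Y$ on the charts in question. By (iii) and (iv), the locus $b=x_0=0$ has dimension at most 2.

\subsection{Proof of Theorem \ref{main} in cases A and B}

Steps 1 and 2 are complete. We write $P$ and $P'$ for the coordinate points of $x_n$ and $y$.

\paragraph{The curve $\Gamma$.}
In case A we have $m+r=(n-2)q$, and so
\[ \delta=\frac n{mr}+\frac1{qm}+\frac1{qr}=\frac{2n-2}{mr}. \]
The curve $\Gamma$ is irreducible, and meets $x_0=0$ only at $P$. The slice $x_0=1$ of its cone is
\[ s=\tau^{-1},\qquad x_i=\tau^i\ \ (i<n),\qquad x_n=\tau^n+\tau^{2-n},\qquad \tau\in\CC^*. \]
The group $\mu_m$ acts freely on this slice, since $\gcd(m,\alpha)=1$. So $x_n$ vanishes on $(2n-2)/m$ free orbits. It follows that $r\deg\Gamma\geq(2n-2)/m$, as required.

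In case B, $\Gamma$ is the union of two toric arcs, meeting at $P$ and $P'$:
\[ (x_n,s,y)=(\lambda,\tau,\lambda^{-1}\tau^{n-1}),\qquad
(y,x_0,\dots,x_n)=(\lambda^{j+1}\tau^{-1},\lambda,\lambda\tau,\dots,\lambda\tau^n). \]
Together they account for every edge of the cycle, so $\deg\Gamma\geq\delta$. Here $r+r'=(n-1)q$, and
\[ \delta=\frac n{mr}+\frac1{mr'}+\frac{n-1}{rr'}. \]
In both cases $\delta/\alpha\beta$ is the value of $A^3$ in Table \ref{table}.

\paragraph{Factoriality.}
At a point with $x_0=0$ and $b\neq0$ we have $h\neq0$, by (ii) above. There the scheme $x_0=0$ is given by $x_1^2+hb^{n-2}=0$. This is integral: in case A because $n$ is odd, and in case B because $h=a$. So $x_0$ is prime in $R$.

On $x_0\neq0$, equations \eqref{F} and \eqref{chartB} show that the scheme $x_1=0$ is given by $b^{n-1}+gx_0^2=0$. This is integral by Eisenstein's criterion, applied to any factor of the squarefree polynomial $g$. So $x_1$ is prime in $R[1/x_0]$. Finally,
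\[ R[1/x_0x_1]=\CC[a,b,x_0^{\pm1},x_1^{\pm1}]. \]

\paragraph{The singularities.}
We look for points with nontrivial stabiliser.

\smallskip
\emph{Points with $a\neq0$.} We may assume that $\alpha=2$. Every $x_i$ then has odd degree, so it vanishes at a fixed point of $-1$. Now $(M_{0,1})$ gives $b=0$, and (iii) above gives $x_{n-1}\neq0$. So there are no such points.

\smallskip
\emph{Points with $a=0$ and $b\neq0$.} In case B we have $x_0\neq0$ and $\gcd(m,\beta)=1$, so the stabiliser is trivial. In case A, set $b=1$ and consider the action of $\mu_\beta$ on
\[ x_0^{j+2}-sx_0x_1+x_1^2+1=0. \]
In A.2 and A.3 it is free, since $\beta=2$ and $x_0,x_1$ have odd degree.

In A.1, A.4 and A.5 we have $\alpha=1$, so a nontrivial stabiliser forces $s=0$ and $x_0x_1=0$. The $j+2$ solutions with $x_1=0$ have stabiliser $\mu_2$ and local coordinates $a,s,x_1$. They give 1, 4 and 3 points $\frac12(1,1,1)$ respectively. The two solutions with $x_0=0$ have trivial stabiliser except in A.1. There they form one orbit, with stabiliser $\mu_3$ and local coordinates $a,s,x_0$. This gives a point $\frac13(1,1,2)$.

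\smallskip
\emph{Points of $\Gamma$.} Away from $P$ and $P'$, either $x_0x_1\neq0$ or $sx_n\neq0$. The stabiliser is then trivial, since $\gcd(m,\alpha)=\gcd(q,r)=1$. The coordinates found in (iv) show that
\[ P\ \text{has type}\ \tfrac1r(\alpha,q,r-\alpha),\qquad P'\ \text{has type}\ \tfrac1{r'}(\beta,q,m). \]
These are the singularities in Table \ref{table}, which completes Step 5. \qed

\begin{rmk}
The birational map $X\dashrightarrow\PP(\alpha,\beta,m,m+\alpha)$ given by $a,b,x_0,x_1$ is an isomorphism where $x_0x_1\neq0$. It contracts two divisors, to the curves
\[ x_0=x_1^2+hb^{n-2}=0\qquad\text{and}\qquad x_1=gx_0^2+b^{n-1}=0. \]
Its inverse contracts the two planes which contain these curves. So the construction is a version of the one in \cite{PR,Du} with two curves in place of one, and the weighted projective space need not be terminal. For example, the index 6 case B.1 comes from $\PP(2,3,4,5)$.
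\end{rmk}

\section{The 3-fold with basket $(3,8,9)$}

\subsection{The equations}

Take independent variables $a,b,u,v$ of degrees $3,4,5,6$. Define $p$, of degree 5, by
\begin{equation}\label{H}
p\,(uv-ab^2)=a^2u^2+bv^2+a^2bv.
\end{equation}
Then define $s,w,z,y$, of degrees $7,7,9,8$, by the first four of the following equations.
\[
\begin{array}{rl@{\qquad}rl}
(1)& pu=as+bv & (8)& pz=s^2+bu^2+b^2v\\
(2)& pv=bw+a^2u & (9)& vz=u^3+buv+b^2s\\
(3)& su=az+b^3 & (10)& wz=u^2v+s(bp+av)+bv^2+ab^2u\\
(4)& pw=by+a^2(v+a^2) & (11)& vy=w^2+a^3p\\
(5)& uw=v^2+a(bp+av) & (12)& uy=(v+a^2)w+ap^2\\
(6)& sv=au^2+b(bp+av) & (13)& sy=p^3+a(pw+uw-abp)\\
(7)& sw=p(bp+av)+auv & (14)& yz=p^2s+uw(p+u)+ab^2(v+a^2)
\end{array}
\]
The other ten follow by substitution. Equations (5)--(7) come from (1), (2) and \eqref{H}. For (8)--(10), multiply by $a$ and replace $az$ using (3). For (11) and (12), multiply by $b$ and replace $by$ using (4). For (13) and (14), multiply by $a$ and use (1) and (3) respectively.

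The ring $R$ is generated by $a$, $b$ and the cycle $(y,p,s,z,u,v,w)$. The left-hand sides above are the fourteen nonadjacent products. Step 1 holds with
\[ \nu(p)=\nu(s)=\nu(u)=\nu(v)=0,\qquad \nu(w)=\nu(z)=1,\qquad \nu(y)=3. \]

\subsection{Proof of Theorem \ref{main} in case C}

\paragraph{Points with $a\neq0$.}
Equations (4), (2), (1) and (3) eliminate $v,u,s,z$ in turn. Then (11) becomes the irreducible hypersurface
\begin{equation}\label{chartC}
y\,(pw-by-a^4)=a^2w^2+a^5p.
\end{equation}
Its $b$-derivative vanishes only if $y=0$, and then its $p$-derivative is nonzero. So it is smooth.

On the slice $a=1$, the group $\mu_3$ acts on $b,p,w,y$ with weights $1,2,1,2$. It fixes only the origin, where the equation has linear part $y+p$. This gives a point $\frac13(1,1,2)$.

\paragraph{Points with $a=0$ and $b\neq0$.}
Set $b=1$. Equations (1), (2) and (4) eliminate $v,w,y$. Then (3) and (8) become
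\[ f_1:=az-su+1=0,\qquad f_2:=pz-s^2-u^2-pu+as=0. \]
At $a=0$ we have $su=1$, and
\begin{align*}
df_1&=z\,da-u\,ds-s\,du,\\
df_2&=s\,da+(z-u)\,dp+p\,dz-2s\,ds-(2u+p)\,du.
\end{align*}
The first of these is nonzero. If $df_2=\lambda\,df_1$ then $z=u$, $s=\lambda u$ and $2s=\lambda u$, which contradicts $s\neq0$. So the two differentials are independent, and Step 2 holds at these points. The stabiliser is trivial because $b$ and $u$ are nonzero and have coprime degrees.

\paragraph{Points with $a=b=0$.}
The equations give $u=v=w=0$ or $p=s=0$. So $\Gamma$ is the union of the two toric arcs
\begin{align*}
(y,p,s,z)&=(\lambda,\ \tau,\ \lambda^{-1}\tau^3,\ \lambda^{-2}\tau^5),\\
(z,u,v,w,y)&=(\lambda,\ \tau,\ \lambda^{-1}\tau^3,\ \lambda^{-2}\tau^5,\ \lambda^{-3}\tau^7).
\end{align*}
They meet at the coordinate points of $y$ and $z$. This gives Step 3, with
\[ \delta=\left(\tfrac1{40}+\tfrac1{35}+\tfrac1{63}\right)+\left(\tfrac1{45}+\tfrac1{30}+\tfrac1{42}+\tfrac1{56}\right)=\tfrac5{72}+\tfrac7{72}=\tfrac16. \]

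At each point of $\Gamma$, either $y$ or $z$ is nonzero. If $z\neq0$, the differentials of (3), (8), (9), (10) and (14) successively express $da,dp,dv,dw,dy$ in terms of $db,ds,du,dz$. If $y\neq0$, the differentials of (4), (11), (12), (13) and (14) successively express $db,dv,du,ds,dz$ in terms of $da,dp,dw,dy$. This completes Step 2.

The stabiliser is trivial where $yz\neq0$. The only other points of $\Gamma$ are the coordinate points of $z$ and $y$. They have local coordinates $b,u,s$ and $a,p,w$, so they are of types $\frac19(4,5,7)$ and $\frac18(3,5,7)$. This completes Step 5.

\paragraph{Factoriality.}
On $b\neq0$, the scheme $a=0$ is given by
\[ su=b^3,\qquad p\,(z-bu)=s^2+bu^2. \]
This is integral, as one sees by eliminating $s$ and noting that the remaining equation is primitive and linear in $z$. So $a$ is prime in $R$. By \eqref{chartC}, the scheme $y=0$ in $\Spec R[1/a]$ is given by $w^2+a^3p=0$, so $y$ is prime in $R[1/a]$. Finally, \eqref{chartC} gives $R[1/ay]=\CC[a^{\pm1},y^{\pm1},p,w]$.

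All five steps are now complete. So $X$ is a rational $\QQ$-Fano 3-fold with $\Cl(X)=\ZZ A$, index $3+4=7$ and $A^3=\frac1{12}\cdot\frac16=\frac1{72}$. This finishes the proof of Theorem \ref{main}. \qed

\end{document}
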